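\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\bs}{\mathfrak{b}_{\mathrm{s}}}
\newcommand{\Arem}{A_{\mathrm{rem}}}
\newcommand{\Cco}{C_{\mathrm{coeff}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{A Short Proof of the Asymptotics of Silent Wave Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

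\begin{document}

\maketitle

\begin{abstract}
Franco Grisales showed that solutions to silent systems of linear wave equations have asymptotic expansions of all orders, and that the data in these expansions parametrize the solutions. We give a short, self-contained proof of both statements. The expansions, including the leading term, follow from one induction that starts at a crude energy estimate. The parametrization follows from a determinant identity: on each Fourier mode, the map from initial data to asymptotic data has a determinant whose modulus is positive and independent of the mode. Cramer's rule then bounds the inverse. Since no estimate backwards in time is used, the upper bound on the second fundamental form assumed in the original result can be dropped.
\end{abstract}

\section{Introduction}

This paper is about the late time behavior of linear systems of wave equations on spacetimes with compact spatial slices. Depending on the choice of time coordinate, late times describe either an expanding end or a big bang singularity. We consider \emph{silent} equations, in which the spatial derivatives have exponentially decaying coefficients. Solutions should then be governed by an ODE at each point in space, as in the BKL picture of cosmological singularities.

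Ringström introduced this class of equations in \cite{hans} and found the leading order asymptotics of the solutions. In \cite{fg}, Franco Grisales extended these to all orders. Assuming also an upper bound on the second fundamental form, he obtained a homeomorphism between initial data and asymptotic data. His proofs are inductions whose first steps are supplied by Chapters~9 and~10 of \cite{hans}, where each Fourier mode is studied separately before and after a frequency dependent time. To prescribe the asymptotic data, he constructs subspaces of data at a late time, one order after another, and estimates their slopes. He then evolves backwards to the initial time and recursively corrects the errors made at higher orders.

Here we prove both theorems without these steps. First, we start the induction at a \emph{negative} order, where the claim is just an exponential bound on the energy. The leading order then needs no argument of its own, and the time interval is never split. Second, we do not construct solutions with prescribed asymptotics. We compute the determinant of the map from initial data to asymptotic data, and this turns the bound on that map into a bound on its inverse. We do not revisit the application to Maxwell's equations in \cite{fg}.

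Several ingredients come from earlier work. Splitting Duhamel's integral according to the spectrum goes back at least to Levinson \cite{levinson}, and our inductive step is a version of \cite[Lemma~3.3]{fg}, which is based on \cite[Lemma~9.16]{hans}. Ringström improves crude energy estimates at the cost of derivatives in \cite{hans2021}, on backgrounds without symmetry. Section~\ref{sec:modes} reproves the elementary facts that we need from \cite{hans}. Liouville's formula is a familiar tool for inverting fundamental matrices of hyperbolic equations with time dependent coefficients; see for instance \cite{rw}. The point here is that it also computes the determinant of the asymptotic data map, although the fundamental matrix, normalized by that of the limiting equation, need not converge.

Among related results, Beyer and LeFloch \cite{bl} construct higher order expansions for Fuchsian equations by iteration. Scattering theorems with sharp regularity are due to Li \cite{li} for Kasner backgrounds, and to Sabitbek and Shao \cite{ss} for a class of weakly hyperbolic singular systems. These two works use more detailed information on the coefficients than we assume. We do not try to optimize the loss of derivatives.

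\subsection{Silent equations}

We use the terminology of \cite{hans,fg}. Let $\bar M=\mathbb{T}^d\times M_1\times\cdots\times M_R$, where the $(M_r,g_r)$ are closed Riemannian manifolds, and let $M=(t_-,\infty)\times\bar M$ with $t_-<0$. On $M$, consider the metric
\[
g=-dt\otimes dt+\bar h_{jl}(\chi^jdt+dx^j)\otimes(\chi^ldt+dx^l)+\sum_r a_r^2g_r,
\]
where the positive definite matrix $(\bar h_{jl})$, the $\chi^j$ and the $a_r>0$ are smooth functions of $t$. The inverse metric has components $g^{00}=-1$, $g^{0l}=\chi^l$ and $g^{jl}=\bar h^{jl}-\chi^j\chi^l$, and $(g^{jl})$ is assumed to be positive definite. The slices of constant $t$ have induced metric $\bar g=\bar h+\sum_ra_r^2g_r$ and future unit normal $U=\partial_t-\chi$, where $\chi=\chi^j\partial_j$. Since $\chi$ is a Killing field of $\bar g$, their second fundamental form is $\bar k=\frac12\partial_t\bar g$. We write $\dot\chi=\mathcal{L}_U\chi=(\partial_t\chi^j)\partial_j$.

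The equation of interest is
\begin{equation}\label{pde}
u_{tt}-2g^{0l}\partial_lu_t-g^{jl}\partial_j\partial_lu-\sum_ra_r^{-2}\Delta_{g_r}u+\alpha u_t+X^j\partial_ju+\zeta u=f,
\end{equation}
where $u,f\in C^\infty(M,\C^m)$, and $\alpha$, $X^j$ and $\zeta$ are complex $m\times m$ matrices depending smoothly on $t$. Smooth data $(u(0),u_t(0))$ determine a unique smooth solution; see \cite[Theorem~12.19]{cauchy}.

\begin{definition}
All the inequalities below are required for $t\geq0$.
\begin{itemize}
\item Equation \eqref{pde} is \emph{$C^1$-silent} if
\[
g(\partial_t,\partial_t)\leq-\eta^2,\qquad \bar k\geq(\mu-\fe)\bar g,\qquad |\chi|_{\bar g}|\dot\chi|_{\bar g}\leq\fe
\]
for some $\eta\in(0,1]$, some $\mu>0$ and some continuous $0\leq\fe\in L^1([0,\infty))$.
\item $\mathcal{X}=X^j\partial_j$ is \emph{$C^0$-future bounded} if the vectors $\sum_j\varsigma_j\|X^j\|\partial_j$, $\varsigma\in\{-1,1\}^d$, have $\bar h$-length at most some constant $C_0$.
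\item Equation \eqref{pde} is \emph{weakly convergent} if
\[
\|\alpha(t)-\alpha_\infty\|+\|\zeta(t)-\zeta_\infty\|\leq C_{\mathrm{mn}}e^{-\eta_{\mathrm{mn}}t}
\]
for some constant matrices $\alpha_\infty,\zeta_\infty$ and some $C_{\mathrm{mn}},\eta_{\mathrm{mn}}>0$.
\end{itemize}
\end{definition}

In first order form, \eqref{pde} reads $\partial_t(u,u_t)=(A_\infty+D)(u,u_t)+(0,f)$, where
\begin{align*}
A_\infty&=\begin{pmatrix}0&I_m\\-\zeta_\infty&-\alpha_\infty\end{pmatrix},\\
D&=\begin{pmatrix}0&0\\ g^{jl}\partial_j\partial_l+\sum_ra_r^{-2}\Delta_{g_r}-X^j\partial_j+\zeta_\infty-\zeta&\;2g^{0l}\partial_l+\alpha_\infty-\alpha\end{pmatrix}.
\end{align*}
Put $\beta=\min\{\mu,\eta_{\mathrm{mn}}\}$, and let $\kappa_1$ be the largest real part of an eigenvalue of $A_\infty$. For $n\geq1$, let $E^n$ be the sum of the generalized eigenspaces of $A_\infty$ whose eigenvalues satisfy
\[
\kappa_1-n\beta<\re\lambda\leq\kappa_1-(n-1)\beta.
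\]
If $\cN$ is the last index with $E^{\cN}\neq\{0\}$, then $\C^{2m}=E^1\oplus\cdots\oplus E^{\cN}$. The associated projections are denoted by $\pi_n$. The source is required to satisfy
\begin{equation}\label{fcond}
\|f\|_{A,s}:=\int_0^\infty e^{-\kappa_1\tau}\|f(\tau)\|_{(s)}\,d\tau<\infty\qquad\text{for all }s\in\R,
\end{equation}
where $\|\cdot\|_{(s)}$ is the Sobolev norm \eqref{sobolev}. Throughout, $\jb{\xi}=(1+|\xi|^2)^{1/2}$.

\subsection{Results}

The first result is \cite[Theorem~1.7]{fg}.

\begin{theorem}\label{main1}
Suppose that \eqref{pde} is $C^1$-silent and weakly convergent, that $\mathcal{X}$ is $C^0$-future bounded, and that $f$ satisfies \eqref{fcond}. Let $u$ be a smooth solution and put $F_{\infty,0}=0$. Then, successively for $n=1,2,\ldots$, there is exactly one $V_{\infty,n}\in C^\infty(\bar M,E^1\oplus\cdots\oplus E^n)$ for which
\begin{equation}\label{recursion}
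F_{\infty,n}(t)=e^{A_\infty t}V_{\infty,n}+\int_0^te^{A_\infty(t-\tau)}\left[DF_{\infty,n-1}(\tau)+\begin{pmatrix}0\\f(\tau)\end{pmatrix}\right]d\tau
\end{equation}
satisfies, for all $t\geq0$ and $s\in\R$,
\begin{equation}\label{mainest}
\begin{split}
&\left\|\begin{pmatrix}u(t)\\u_t(t)\end{pmatrix}-F_{\infty,n}(t)\right\|_{(s)}\\
&\qquad\leq C\jb{t}^Ne^{(\kappa_1-n\beta)t}\big(\|u_t(0)\|_{(s+s_n)}+\|u(0)\|_{(s+s_n+1)}+\|f\|_{A,s+s_n}\big).
\end{split}
\end{equation}
Moreover,
\begin{equation}\label{dataest}
\|V_{\infty,n}\|_{(s)}\leq C\big(\|u_t(0)\|_{(s+s_n)}+\|u(0)\|_{(s+s_n+1)}+\|f\|_{A,s+s_n}\big).
\end{equation}
The constants $C,N,s_n\geq0$ depend only on $n$ and the coefficients of the equation.
\end{theorem}

\begin{definition}
The \emph{asymptotic data} of $u$ are $\cV_\infty=\pi_1V_{\infty,1}+\cdots+\pi_{\cN}V_{\infty,\cN}$.
\end{definition}

The second result is \cite[Theorem~1.11]{fg}, without the hypothesis made there that $\bar k\leq(\mu_++\fe_+)\bar g$ for a constant $\mu_+$ and an integrable function $\fe_+$.

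\begin{theorem}\label{main2}
Under the hypotheses of Theorem~\ref{main1}, with $f=0$, the map $(u(0),u_t(0))\mapsto\cV_\infty$ is a linear bijection of $C^\infty(\bar M,\C^{2m})$ onto itself. Its inverse $\Phi_\infty$ satisfies
\begin{equation}\label{invest}
\|\Phi_\infty(\cV_\infty)\|_{(s)}\leq C\|\cV_\infty\|_{(s+\xi_\infty)}
\end{equation}
for all $s\in\R$, where $C$ and $\xi_\infty$ depend only on the coefficients of the equation.
\end{theorem}

By \eqref{dataest} and \eqref{invest}, $\Phi_\infty$ is a homeomorphism in the $C^\infty$ topology. As in \cite{fg}, both results are proved under weaker, analytic hypotheses. They follow by combining Lemma~\ref{geometric} with Theorems~\ref{weak1} and~\ref{weak2}.

\subsection{Outline}

Section~\ref{sec:modes} reduces \eqref{pde} to ODEs for the Fourier modes and gives the energy estimate. Section~\ref{sec:ode} contains the two main steps, the induction (Proposition~\ref{induction}) and the determinant identity (Proposition~\ref{determinant}). In Section~\ref{sec:pde} we sum over the modes. No result from \cite{fg} or \cite{hans} is used in the proofs.

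\section{Weakly silent, balanced and convergent equations}\label{sec:modes}

\subsection{Fourier decomposition}

Let $\{\varphi_\iota\}$ be an orthonormal basis of $L^2(\bar M)$ consisting of products of a function $e^{i\omega\cdot x}$, $\omega\in\mathbb{Z}^d$, with eigenfunctions of the $\Delta_{g_r}$, say with eigenvalues $-\nu_r^2$. Put $\nu=\nu(\iota)=(\omega,\nu_1,\ldots,\nu_R)$. If $\hat\psi(\iota)$ are the coefficients of $\psi$ in this basis, define
\begin{equation}\label{sobolev}
\|\psi\|_{(s)}^2=\sum_\iota\jb{\nu}^{2s}|\hat\psi(\iota)|^2.
\end{equation}
Then $\psi$ is smooth if and only if all these norms are finite. For a solution to \eqref{pde}, the coefficient $z(t)=\hat u(t,\iota)$ satisfies
\begin{equation}\label{mode}
\ddot z+\fg^2z-2i\omega_lg^{0l}\dot z+\alpha\dot z+i\omega_lX^lz+\zeta z=\hat f,
\end{equation}
where $\fg=(g^{jl}\omega_j\omega_l+\sum_ra_r^{-2}\nu_r^2)^{1/2}$. Equivalently, $v=(z,\dot z)$ solves $\dot v=A_\infty v+\Arem v+(0,\hat f)$, where
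\begin{equation}\label{arem}
\Arem=\begin{pmatrix}0&0\\-\fg^2I_m-i\omega_lX^l+\zeta_\infty-\zeta&\;2i\omega_lg^{0l}I_m+\alpha_\infty-\alpha\end{pmatrix}
\end{equation}
is the matrix by which $D$ acts on the mode $\iota$.

\subsection{Weak silence and weak balance}

The following conditions are those of \cite[Definition~2.1]{fg}, with denominators cleared.

\begin{definition}
Equation \eqref{pde} is \emph{weakly silent} if there are $\bs>0$ and a continuous $0\leq\fe\in L^1([0,\infty))$ with
\begin{equation}\label{silent}
\partial_t(\fg^2)\leq2(\fe-\bs)\fg^2
\end{equation}
for all $\iota$ and $t\geq0$. It is \emph{weakly balanced} if there is a constant $\Cco$ with
\[
|\omega_lg^{0l}|+\|\omega_lX^l\|\leq\Cco\,\fg,\qquad\|\alpha\|+\|\zeta\|\leq\Cco
\]
for all $\iota$ and $t\geq0$.
\end{definition}

\begin{lemma}\label{geometric}
Under the hypotheses of Theorem~\ref{main1}, Equation \eqref{pde} is weakly balanced, and weakly silent with $\bs=\mu$.
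\end{lemma}

\begin{proof}
Let $G=(\bar h^{jl}\omega_j\omega_l+\sum_ra_r^{-2}\nu_r^2)^{1/2}$. Then $|\omega_lY^l|\leq|Y|_{\bar h}G$ for every $Y\in\R^d$. Since $\fg^2=G^2-(\omega_l\chi^l)^2$ and $|\chi|_{\bar h}^2=1+g(\partial_t,\partial_t)\leq1-\eta^2$, we have $\eta G\leq\fg\leq G$. Taking $Y=\chi$, and then $Y^l=\varsigma_l\|X^l\|$ with signs matching those of the $\omega_l$, gives
\[
|\omega_lg^{0l}|+\|\omega_lX^l\|\leq(1+C_0)\eta^{-1}\fg.
\]
As $\alpha$ and $\zeta$ are bounded, the equation is weakly balanced.

The inequality $\partial_t\bar g\geq2(\mu-\fe)\bar g$ gives $\partial_t(\bar g^{-1})\leq2(\fe-\mu)\bar g^{-1}$, hence $\partial_t(G^2)\leq2(\fe-\mu)G^2$. Therefore
\[
\partial_t(\fg^2)=\partial_t(G^2)-2(\omega_j\chi^j)(\omega_l\dot\chi^l)\leq(4\fe-2\mu)G^2\leq2(2\eta^{-2}\fe-\mu)\fg^2.
\]
This is \eqref{silent}, with the integrable function $2\eta^{-2}\fe$.
\end{proof}

For the rest of this section, \eqref{pde} is weakly silent, balanced and convergent, and $\beta=\min\{\bs,\eta_{\mathrm{mn}}\}$. Integrating \eqref{silent} gives $\fg(t)\leq e^{\|\fe\|_1-\bs t}\fg(0)\leq C\jb{\nu}e^{-\bs t}$. Weak balance and weak convergence then imply
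\begin{equation}\label{aremest}
\|\Arem(t)\|\leq C_{\mathrm{rem}}\jb{\nu}^2e^{-\beta t}
\end{equation}
for $t\geq0$, with $C_{\mathrm{rem}}\geq1$ independent of $\iota$. The only other estimate we need is a bound on the growth of solutions, at a rate that is the same for all modes.

\begin{lemma}\label{energy}
Let $q\geq0$ be the least integer with $\kappa_1+q\beta\geq1+2\Cco$. Every solution to \eqref{mode} satisfies $|v(t)|\leq Ke^{(\kappa_1+q\beta)t}$ for $t\geq0$, where
\begin{equation}\label{K}
K=C\Big(|\dot z(0)|+\jb{\nu}|z(0)|+\int_0^\infty e^{-\kappa_1\tau}|\hat f(\tau)|\,d\tau\Big)
\end{equation}
and $C\geq1$ depends only on the coefficients of \eqref{pde}.
\end{lemma}

\begin{proof}
Let $\mathcal{E}=|\dot z|^2+\fg^2|z|^2+|z|^2$. Because $\omega_lg^{0l}$ is real, the term containing it drops out of $\dot{\mathcal{E}}$, and
\begin{align*}
\tfrac12\dot{\mathcal{E}}&=\re\big\langle\hat f-\alpha\dot z-i\omega_lX^lz-\zeta z+z,\,\dot z\big\rangle+\tfrac12\partial_t(\fg^2)|z|^2\\
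&\leq(\kappa_1+q\beta+\fe)\mathcal{E}+|\hat f|\,\mathcal{E}^{1/2}.
\end{align*}
Grönwall's inequality yields
\[
\mathcal{E}^{1/2}(t)\leq e^{\|\fe\|_1}e^{(\kappa_1+q\beta)t}\Big(\mathcal{E}^{1/2}(0)+\int_0^te^{-(\kappa_1+q\beta)\tau}|\hat f(\tau)|\,d\tau\Big).
\]
The claim follows, since $|v|^2\leq\mathcal{E}$, $q\geq0$ and $\fg(0)\leq C\jb{\nu}$.
\end{proof}

\section{ODE analysis}\label{sec:ode}

In this section we study an equation in $\C^k$ of the form
\begin{equation}\label{ode}
\dot v=Av+\Arem(t)v+F(t),\qquad\|\Arem(t)\|\leq\rho e^{-\beta t},\qquad t\geq0.
\end{equation}
Here $A$ is a constant matrix, $\Arem$ and $F$ are continuous, $\beta>0$ and $\rho\geq1$. Define $\kappa_1$, $E^n$, $\pi_n$ and $\cN$ from $A$ and $\beta$ as in the introduction. For every integer $n$, positive or not, put
\[
\gamma_n=\kappa_1-n\beta,\qquad P_n=\sum_{1\leq j\leq n}\pi_j,\qquad Q_n=I_k-P_n.
\]
In particular, $P_n=0$ for $n\leq0$ and $P_n=I_k$ for $n\geq\cN$. These projections commute with $A$. The eigenvalues of $A$ have real part greater than $\gamma_n$ on the range of $P_n$, and at most $\gamma_n$ on the range of $Q_n$. By the Jordan normal form, there are $C,\varepsilon>0$, depending only on $A$, $\beta$ and $n$, such that
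\begin{equation}\label{dichotomy}
\|e^{At}Q_n\|\leq C\jb{t}^{k-1}e^{\gamma_nt},\qquad\|e^{-At}P_n\|\leq Ce^{-(\gamma_n+\varepsilon)t}\qquad(t\geq0).
\end{equation}
When the constants do not matter, we write $O_n$ for any function bounded by $C\jb{t}^Ne^{\gamma_nt}$ for some $C$ and $N$. For $\xi\in\C^k$,
\begin{equation}\label{unique}
e^{At}\xi=O_n\quad\Longrightarrow\quad P_n\xi=0,
\end{equation}
because $P_n\xi=e^{-At}P_n(e^{At}\xi)$ tends to zero by \eqref{dichotomy}.

\subsection{Asymptotic estimates}

Given a solution $v$ to \eqref{ode}, put $y_n=0$ for $n\leq0$. For $n\geq1$, define recursively
\begin{align}
v_{\infty,n}&=P_nv(0)+\int_0^\infty e^{-A\tau}P_n\Arem(\tau)\big(v(\tau)-y_{n-1}(\tau)\big)\,d\tau,\label{vn}\\
y_n(t)&=e^{At}v_{\infty,n}+\int_0^te^{A(t-\tau)}\big(\Arem(\tau)y_{n-1}(\tau)+F(\tau)\big)\,d\tau.\label{yn}
\end{align}

\begin{proposition}\label{induction}
Suppose that, for an integer $q\geq0$ and a constant $K$,
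\[
|v(t)|\leq Ke^{\gamma_{-q}t}\quad(t\geq0),\qquad\int_0^\infty e^{-\kappa_1\tau}|F(\tau)|\,d\tau\leq K.
\]
Then the integrals in \eqref{vn} converge, so that $v_{\infty,n}\in E^1\oplus\cdots\oplus E^n$, and
\begin{align}
|v(t)-y_n(t)|&\leq CK\rho^{n+q}\jb{t}^{k(n+q)}e^{\gamma_nt}&&(n\geq-q,\ t\geq0),\label{odeest}\\
|v_{\infty,n}|&\leq CK\rho^{n+q}&&(n\geq1),\label{odedata}
\end{align}
where $C$ depends only on $A$, $\beta$, $q$ and $n$.
\end{proposition}

\begin{proof}
For $n=-q$, estimate \eqref{odeest} is the hypothesis. Let $n>-q$ and assume \eqref{odeest} for $n-1$. With $p=k(n+q-1)$, the function $h=\Arem(v-y_{n-1})$ satisfies
\[
|h(t)|\leq CK\rho^{n+q}\jb{t}^pe^{\gamma_nt}.
\]
Suppose first that $n\geq1$. By \eqref{dichotomy} and $|v(0)|\leq K$, the integral in \eqref{vn} converges and \eqref{odedata} holds. Subtracting \eqref{yn} from Duhamel's formula for $v$ gives
\begin{equation}\label{split}
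v(t)-y_n(t)=e^{At}Q_nv(0)+\int_0^te^{A(t-\tau)}Q_nh(\tau)\,d\tau-\int_t^\infty e^{A(t-\tau)}P_nh(\tau)\,d\tau.
\end{equation}
By \eqref{dichotomy}, whatever the sign of $n$, the right hand side is bounded by
\[
CK\rho^{n+q}e^{\gamma_nt}\Big(\jb{t}^{k-1}+\int_0^t\jb{t-\tau}^{k-1}\jb{\tau}^p\,d\tau+\int_t^\infty e^{-\varepsilon(\tau-t)}\jb{\tau}^p\,d\tau\Big).
\]
The parenthesis is at most $C\jb{t}^{p+k}$, which proves \eqref{odeest}.

If $n\leq0$, then $y_n=y_{n-1}=0$ and $P_n=0$. Duhamel's formula is now \eqref{split} with the extra term $\int_0^te^{A(t-\tau)}F(\tau)\,d\tau$ on the right. This term is bounded by $CK\jb{t}^{k-1}e^{\kappa_1t}$. Since $\kappa_1\leq\gamma_n$, we obtain \eqref{odeest} again.
\end{proof}

\subsection{Isomorphism between initial data and asymptotic data}

Now let $F=0$. The coefficients of \eqref{ode} are bounded, so Proposition~\ref{induction} applies to every solution if $q$ is large enough. Formulas \eqref{vn} and \eqref{yn} are linear in $v$ and involve neither $q$ nor $K$. They therefore define a linear map
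\[
L:\C^k\to\C^k,\qquad Lv(0)=\pi_1v_{\infty,1}+\cdots+\pi_{\cN}v_{\infty,\cN}.
\]
As observed in \cite[Section~3.2]{fg}, the first non-zero component of $Lv(0)$ gives the leading behavior of $v$.

\begin{lemma}\label{leading}
Let $1\leq n\leq\cN$. If $\pi_jLv(0)=0$ for all $j<n$, then $v(t)=e^{At}\pi_nLv(0)+O_n$.
\end{lemma}

\begin{proof}
Suppose that $1\leq j\leq n$ and $y_{j-1}=0$, as is the case for $j=1$. Then \eqref{odeest} gives $v=O_{j-1}$ and
\[
e^{At}v_{\infty,j}=y_j=v+O_j=O_{j-1}.
\]
By \eqref{unique}, $P_{j-1}v_{\infty,j}=0$, and so $y_j=e^{At}\pi_jLv(0)$. If $j<n$, this vanishes and we can pass to $j+1$. For $j=n$, it is the claim.
\end{proof}

\begin{proposition}\label{determinant}
The map $L$ is an isomorphism, and
\[
\det L=\exp\int_0^\infty\tr\Arem(\tau)\,d\tau.
\]
\end{proposition}

\begin{proof}
Let $W(t)$ be the fundamental matrix of \eqref{ode} with $W(0)=I_k$. By Liouville's formula,
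\begin{equation}\label{liouville}
\det\big(e^{-At}W(t)\big)=\exp\int_0^t\tr\Arem(\tau)\,d\tau.
\end{equation}
The matrix $e^{-At}W(t)$ may diverge as $t\to\infty$. We make it converge by column operations and a conjugation.

Take a basis of $\C^k$ that runs through bases of $E^1,\ldots,E^{\cN}$ in this order. Column operations bring any square matrix, singular or not, to lower triangular form. Hence there is an invertible $S$ with $\pi_jLS\pi_n=0$ for $j<n$. Applying Lemma~\ref{leading} to the solutions $W(t)S\xi$, $\xi\in E^n$, gives
\[
W(t)S\pi_n=e^{At}\pi_nLS\pi_n+O_n.
\]
Let $\Gamma(t)=\sum_{j=1}^{\cN}e^{\gamma_jt}\pi_j$ and $Z(t)=\Gamma(t)e^{-At}W(t)S\,\Gamma(t)^{-1}$. For $1\leq j,n\leq\cN$,
\[
\pi_jZ(t)\pi_n=\delta_{jn}\,\pi_nLS\pi_n+\big(e^{\gamma_jt}e^{-At}\pi_j\big)\big(e^{-\gamma_nt}O_n\big).
\]
In the last term, the first factor decays exponentially, by \eqref{dichotomy} and $\pi_j=P_j\pi_j$. The second grows at most polynomially. Thus $Z(t)$ converges to the block diagonal part of the block triangular matrix $LS$, and
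\[
\det\big(e^{-At}W(t)\big)\det S=\det Z(t)\longrightarrow\det(LS).
\]
Divide by $\det S$ and use \eqref{liouville}.
\end{proof}

\section{Asymptotic analysis of the wave equation}\label{sec:pde}

We return to \eqref{pde}, with $\beta=\min\{\bs,\eta_{\mathrm{mn}}\}$ and with $q$ as in Lemma~\ref{energy}.

\subsection{Asymptotic estimates}

\begin{theorem}\label{weak1}
If \eqref{pde} is weakly silent, balanced and convergent, and \eqref{fcond} holds, then the conclusions of Theorem~\ref{main1} hold with $s_n=2(n+q)$ and $N=2m(n+q)$.
\end{theorem}

\begin{proof}
By \eqref{aremest} and Lemma~\ref{energy}, Proposition~\ref{induction} applies to each mode of $u$, with $A=A_\infty$, $k=2m$, $\rho=C_{\mathrm{rem}}\jb{\nu}^2$ and $K=K(\iota)$ given by \eqref{K}. Hence
\begin{equation}\label{modeest}
|v(t,\iota)-y_n(t,\iota)|\leq C\jb{t}^Ne^{\gamma_nt}\jb{\nu}^{s_n}K(\iota),\qquad|v_{\infty,n}(\iota)|\leq C\jb{\nu}^{s_n}K(\iota),
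\end{equation}
where $C$ depends only on $n$ and the coefficients. By Minkowski's integral inequality,
\[
\Big(\sum_\iota\jb{\nu}^{2(s+s_n)}K(\iota)^2\Big)^{1/2}\leq C\big(\|u_t(0)\|_{(s+s_n)}+\|u(0)\|_{(s+s_n+1)}+\|f\|_{A,s+s_n}\big).
\]
So $V_{\infty,n}=\sum_\iota v_{\infty,n}(\iota)\varphi_\iota$ satisfies \eqref{dataest} for all $s$. It is therefore smooth, and it takes values in $E^1\oplus\cdots\oplus E^n$. Taking Fourier coefficients turns \eqref{recursion} into \eqref{yn}, so by induction $F_{\infty,n}(t)$ has coefficients $y_n(t,\iota)$. Summing the first estimate in \eqref{modeest} in the same way gives \eqref{mainest}.

Finally, suppose that two choices of $V_{\infty,n}$ satisfy \eqref{mainest}, with the same $F_{\infty,n-1}$. Each Fourier coefficient $\xi$ of their difference has $P_n\xi=\xi$ and $e^{A_\infty t}\xi=O_n$. It vanishes by \eqref{unique}.
\end{proof}

\begin{remark}
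As in \cite[Remark~4.2]{fg}, $N$ is linear in $n$ and each order costs two more derivatives. Our starting value $s_1$ is explicit, and need not agree with the one that \cite{fg} takes from \cite{hans}.
\end{remark}

\subsection{Homeomorphism between initial data and asymptotic data}

\begin{theorem}\label{weak2}
If \eqref{pde} is weakly silent, balanced and convergent, and $f=0$, then the conclusions of Theorem~\ref{main2} hold with $\xi_\infty=(2m-1)(s_{\cN}+1)$.
\end{theorem}

\begin{proof}
By the construction of the $V_{\infty,n}$, the map $(u(0),u_t(0))\mapsto\cV_\infty$ acts on the mode $\iota$ as the matrix $L=L(\iota)$ of Section~\ref{sec:ode}. Estimate \eqref{modeest} holds for every solution of the mode equation, and $K(\iota)\leq C\jb{\nu}|v(0,\iota)|$. Hence
\[
\|L(\iota)\|\leq C\jb{\nu}^{s_{\cN}+1}.
\]
From \eqref{arem} we read off $\tr\Arem=2im\,\omega_lg^{0l}+\tr(\alpha_\infty-\alpha)$. The first term is purely imaginary, so Proposition~\ref{determinant} gives
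\[
|\det L(\iota)|=\exp\int_0^\infty\re\tr\big(\alpha_\infty-\alpha(\tau)\big)\,d\tau.
\]
This is a positive number that does not depend on $\iota$. By Cramer's rule,
\[
\|L(\iota)^{-1}\|\leq C\,\frac{\|L(\iota)\|^{2m-1}}{|\det L(\iota)|}\leq C\jb{\nu}^{\xi_\infty}.
\]
Therefore $\Phi_\infty(\psi)=\sum_\iota L(\iota)^{-1}\hat\psi(\iota)\varphi_\iota$ satisfies \eqref{invest}. In particular, it maps smooth functions to smooth functions, and it is a two sided inverse of the map $(u(0),u_t(0))\mapsto\cV_\infty$.
\end{proof}

\begin{remark}
The inhomogeneous case follows, because \eqref{vn} and \eqref{yn} are linear in $(v,F)$. Let $f$ satisfy \eqref{fcond}, and let $\cV_\infty^0$ be the asymptotic data of the solution with zero initial data. Then exactly one solution has asymptotic data $\cV_\infty$, namely the one with initial data $\Phi_\infty(\cV_\infty-\cV_\infty^0)$.
\end{remark}

We end with an equation covered by Theorem~\ref{main2} but not by \cite[Theorem~1.11]{fg}.

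\begin{example}
On $\R\times S^1$, consider
\[
u_{tt}-e^{-2t-t^2}u_{\theta\theta}+u_t=0.
\]
Here $\bar g=e^{2t+t^2}d\theta\otimes d\theta$ and $\bar k=(1+t)\bar g$. The equation is $C^1$-silent with $\mu=1$, but there is no bound $\bar k\leq(\mu_++\fe_+)\bar g$ with $\fe_+$ integrable. The eigenvalues of $A_\infty$ are $0$ and $-1$, so $\cN=2$ for $\beta=1$. Since $\Arem$ is trace free, $\det L(\iota)=1$ for every mode, and the solutions are parametrized by their asymptotic data.
\end{example}

\end{document}
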